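\documentclass[12pt,a4paper]{amsart}
\usepackage[top=1.3in,bottom=1.3in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sC}{\mathscr{C}[0,1]}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\chibar}{\overline{\chi}}

\title[Limit theorems for mixed character sums]{A short proof of the limit theorems for mixed character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bober, Klurman and Shala found the limiting random processes that govern the sums
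\[
\sum_{\alpha q<n\le(\alpha+\beta)q}\chi(n)e(n\theta)
\]
when either the character $\chi$ modulo $q$ or the frequency $\theta$ is random. We give a short proof of their limit theorems in full. Finite Fourier inversion, one mean-square estimate and Weyl's criterion replace Poisson summation, tightness and the method of moments. As an application, we obtain an asymptotic formula for the Mahler measure of the generalized Turyn polynomials for every $\alpha$ and every $\beta\ge1$, with no computer verification.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the distribution of the mixed character sums
\[
\sum_{n\in I_q}\chi(n)e(n\theta),\qquad I_q=\{n\in\Z:\alpha q<n\le(\alpha+\beta)q\}.
\]
Here $q$ is an odd prime, $\chi$ is a Dirichlet character modulo $q$, $e(z)=e^{2\pi iz}$, and the real numbers $\alpha$ and $\beta>0$ are fixed throughout. One may fix $\theta$ and choose $\chi$ at random, or take $\chi$ to be the quadratic character $\chi_q$ and choose $\theta$ at random.

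In the first setting, Harper \cite{Ha} proved that sums of length $x$ with $\theta=0$ are typically $o(\sqrt x)$ when $x$ and $q/x$ are large. Wang and Xu \cite{WX} proved that smoothed sums have average size $\sqrt x$ when $\theta$ satisfies a mild Diophantine condition. In the second setting, the case of Fekete polynomials ($\alpha=0$, $\beta=1$) was studied by Conrey, Granville, Poonen and Soundararajan \cite{CGPS}, and then by Klurman, Lamzouri and Munsch \cite{KLM}, who found a limiting random process. Bober, Klurman and Shala \cite{BKS} obtained limiting processes in both settings for all $\alpha$ and $\beta$. Large values have since been studied by Iggidr \cite{Ig} and Tardy \cite{Ta}. Our purpose is to give a simpler proof of the limit theorems of \cite{BKS}.

For an integer $k$ put
\[
F_{k,\chi}(t)=\frac1{\sqrt q}\sum_{n\in I_q}\chi(n)e\Big(\frac{n(k+t)}q\Big).
\]
When $\chi$ is uniform among all $q-1$ characters, this is a random element of $\sC$, which we call $F_{k,q,\alpha,\beta}$. The limits are built from the function
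\[
c(u)=\int_\alpha^{\alpha+\beta}e(xu)\ud x=e(\alpha u)\frac{e(\beta u)-1}{2\pi iu}.
\]
Let $\bX$, $\bX(l)$ for $l\in\Z$, and $\bW(p)$ for $p$ prime be uniform on the unit circle. Let $\bW(-1)$ and $\bY(l)$ for $l\in\Z$ be uniform on $\{\pm1\}$. Take all of these independent, extend $\bW$ multiplicatively to $\mathbb Q^\times$, and put $\bW(0)=0$. Define
\begin{gather*}
F_{k,\alpha,\beta}(t)=\bX\sum_{l\in\Z}\bW(k-l)\,c(l+t),\\
F_{\alpha,\beta}(t)=\sum_{l\in\Z}\bX(l)\,c(l+t),\qquad
G_{\alpha,\beta}(t)=\sum_{l\in\Z}\bY(l)\,c(l+t).
\end{gather*}
We shall see that the symmetric partial sums of these series almost surely converge uniformly on $[0,1]$. (In \cite{BKS} the series for $F_{\alpha,\beta}$ has $e(-\alpha l)\bX(l)$ in place of $\bX(l)$, which gives the same law.) The main theorem is the following, in which $\Rightarrow$ denotes convergence in distribution in $\sC$.

\begin{theorem}[{\cite[Theorem 1]{BKS}}]\label{thm:main}
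Let $q$ tend to infinity through the primes.
\begin{enumerate}
\item If $k$ is a fixed integer, then $F_{k,q,\alpha,\beta}\Rightarrow F_{k,\alpha,\beta}$.
\item If $k_q\to\infty$ and $k_q=q^{o(1)}$, then $F_{k_q,q,\alpha,\beta}\Rightarrow F_{\alpha,\beta}$.
\item If $k_q\to\infty$ and $k_q=o(\pi(q))$, then $F_{k_q,q,\alpha,\beta}\Rightarrow F_{\alpha,\beta}$ along a set of primes of relative density one.
\item If $\theta$ is irrational and $k_q=\lfloor\theta q\rfloor$, then $F_{k_q,q,\alpha,\beta}\Rightarrow F_{\alpha,\beta}$ along a set of primes of relative density one.
\end{enumerate}
\end{theorem}

The same argument handles the quadratic character. Write $\tau(\chi)=\sum_{n\bmod q}\chi(n)e(n/q)$ for the Gauss sum, and let $G_{q,\alpha,\beta}$ be the random function
\[
G_k(t)=\frac{\sqrt q}{\tau(\chi_q)}F_{k,\chi_q}(t),\qquad k\text{ uniform modulo }q.
\]

\begin{theorem}[{\cite[Theorem 2]{BKS}}]\label{thm:quad}
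As $q\to\infty$ through the primes, $G_{q,\alpha,\beta}\Rightarrow G_{\alpha,\beta}$.
\end{theorem}

\subsection{Application to the Mahler problem}
Mahler asked how large the measure
\[
M_0(P)=\exp\int_0^1\log|P(e(\theta))|\ud\theta
\]
can be for a polynomial with coefficients $\pm1$. Its asymptotic size was found for Fekete polynomials in \cite{KLM}, for their cyclic shifts (the Turyn polynomials) by Mossinghoff \cite{Mo}, and for $(\alpha,\beta)=(0.2,1.1)$ in \cite[Theorem 3]{BKS}. The last of these proofs controls the logarithmic singularity through differential inequalities that are checked by computer. We avoid this check and widen the range of parameters.

\begin{theorem}\label{thm:mahler}
Suppose that $\beta\ge1$. Let $P_q(x)=\sum_{n\in I_q}p_nx^n$, where $p_n=\chi_q(n)$ if $q\nmid n$, and $p_n$ is any number of modulus at most $1$ if $q\mid n$. Then, as $q\to\infty$ through the primes,
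\[
\frac{M_0(P_q)}{\sqrt q}\longrightarrow\exp\Big(\E\int_0^1\log|G_{\alpha,\beta}(t)|\ud t\Big)\in(0,\infty).
\]
\end{theorem}

For $(\alpha,\beta)=(0.2,1.1)$, the limit divided by $\sqrt\beta$ is reported in \cite{BKS} to be $0.954\ldots$; we have not recomputed this number. The preprint \cite{OAI} announces ultraflat polynomials with coefficients $\pm1$, which would answer Mahler's question itself, so the interest of Theorem \ref{thm:mahler} lies in the explicit family.

\section{Roadmap to the proofs}

The proof in \cite{BKS} expands the sum by a quantitative Poisson formula and truncates the resulting series at a slowly growing point $L(q)$. It then proves tightness, computes all mixed moments of the finite-dimensional distributions, and verifies Carleman's condition using divisor sums. Because $L(q)$ grows, the exceptional primes must be counted uniformly over a growing family of polynomials.

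We instead use an exact finite expansion and truncate it at a \emph{fixed} point $L$. The tail is $O(L^{-1/2})$ in mean square, in the supremum norm and uniformly in $q$ (Section \ref{sec:trunc}). What remains is the joint law of finitely many numbers on the unit circle, which Weyl's criterion gives at once (Section \ref{sec:equi}). The exceptional primes can then be treated one polynomial at a time, and a single count covers parts (3) and (4) (Section \ref{sec:primes}). This completes the proofs of Theorems \ref{thm:main} and \ref{thm:quad}. Sections \ref{sec:log} and \ref{sec:mahler} are needed only for Theorem \ref{thm:mahler}.

Approximation by finitely many Fourier modes is an established method. It is used in \cite{CGPS}, by Demirci Akarsu and Marklof \cite{DM} for incomplete Gauss sums, and by Kasugai \cite{Ka} for sums of maximal-length sequences. See also Kowalski's book \cite{Ko}, where Cauchy's formula is used as below in the proof of Bagchi's theorem. A mean-square tail estimate already occurs in \cite{BKS}; the point here is that it makes the tightness and moment arguments unnecessary. The count in Section \ref{sec:primes} is a condensed form of the one in \cite[Section 6]{BKS}, from which we take the idea of combining Dirichlet approximation with a bound for the number of large prime factors.

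Apart from textbook material we quote two estimates, both also used in \cite{BKS}. Deligne's bound \cite[\S7]{De} states that for $m\ge1$ and $v\in\mathbb F_q^\times$,
\begin{equation}\label{eq:deligne}
\Big|\sum_{\substack{x_1,\dots,x_m\in\mathbb F_q^\times\\x_1\cdots x_m=v}}e\Big(\frac{x_1+\dots+x_m}q\Big)\Big|\le mq^{(m-1)/2}.
\end{equation}
Weil's bound \cite[Theorem 11.23]{IK} states that for a non-empty set $\Lambda\subset\mathbb F_q$,
\begin{equation}\label{eq:weil}
\Big|\sum_{k\bmod q}\ \prod_{l\in\Lambda}\chi_q(k-l)\Big|\le(|\Lambda|-1)\sqrt q.
\end{equation}
Some input like \eqref{eq:deligne} is unavoidable: the case $\alpha=0$, $\beta=k=1$, $t=0$ of Theorem \ref{thm:main}(1) is the equidistribution of the arguments of Gauss sums.

Implied constants may always depend on $\alpha$ and $\beta$.

\section{The random processes and truncation}\label{sec:trunc}

There is no arithmetic in this section. For each $q$, let $(a_n)_{n\in\Z}$ be a $q$-periodic sequence of random variables with
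\begin{equation}\label{eq:orth}
|a_n|\le1,\qquad \E\,a_n\overline{a_{n'}}=0\quad\text{for }n\not\equiv n'\pmod q.
\end{equation}
Suppressing the dependence of $a_n$ and $\xi_l$ on $q$, put
\[
\Phi_q(z)=\frac1{\sqrt q}\sum_{n\in I_q}a_ne\Big(\frac{nz}q\Big),\qquad
\xi_l=\frac1{\sqrt q}\sum_{n\bmod q}a_ne\Big(-\frac{ln}q\Big).
\]
Fourier inversion gives $a_n=q^{-1/2}\sum_{|l|<q/2}\xi_le(ln/q)$. Hence, for all complex $z$,
\begin{equation}\label{eq:expansion}
\Phi_q(z)=\sum_{|l|<q/2}\xi_l\,c_q(l+z),\qquad\text{where}\quad c_q(u)=\frac1q\sum_{n\in I_q}e\Big(\frac{nu}q\Big).
\end{equation}
Since $c_q$ is a Riemann sum for $c$, we have $c_q\to c$ locally uniformly on $\mathbb C$.

Let also $(\eta_l)_{l\in\Z}$ be random variables with $|\eta_l|\le1$ and $\E\,\eta_l\overline{\eta_{l'}}=0$ for $l\ne l'$. Write $\|f\|_R=\max_{|z|\le R}|f(z)|$.

\begin{lemma}\label{lem:tail}
Fix $R\ge1$. Uniformly in $q$ and in integers $L'>L\ge0$,
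\[
\E\Big\|\sum_{L\le|l|<q/2}\xi_l\,c_q(l+\cdot)\Big\|_R^2\ll_R\frac1{L+1},\qquad
\E\Big\|\sum_{L\le|l|<L'}\eta_l\,c(l+\cdot)\Big\|_R^2\ll_R\frac1{L+1}.
\]
\end{lemma}

\begin{proof}
For complex numbers $w_l$ with $|l|<q/2$, \eqref{eq:orth} and Parseval's identity give
\begin{equation}\label{eq:bessel}
\E\Big|\sum_lw_l\xi_l\Big|^2=\frac1q\sum_{n\bmod q}\E|a_n|^2\,\Big|\sum_lw_le\Big(-\frac{ln}q\Big)\Big|^2\le\sum_l|w_l|^2.
\end{equation}
The same inequality holds for the $\eta_l$, by orthogonality. Next,
\begin{equation}\label{eq:kernel}
|c_q(l+z)|\ll_R\frac1{1+|l|}\qquad(|z|\le2R,\ |l|<q/2).
\end{equation}
Indeed, put $u=l+z$. Each $e(nu/q)$ with $n\in I_q$ is $O_R(1)$, which settles the case $|l|<4R$. Otherwise $|l|/2\le|u|<3q/4$, and summing the geometric series gives
\[
|c_q(u)|\ll_R\frac1{q|e(u/q)-1|}\ll\frac1{|u|},
\]
because $(e(w)-1)/w$ has no zero in $|w|\le3/4$. Letting $q\to\infty$ shows that \eqref{eq:kernel} holds for $c$ and all $l$.

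By \eqref{eq:bessel} and \eqref{eq:kernel}, if $f$ is either of the sums in the lemma, then $\E|f(z)|^2\ll_R1/(L+1)$ for $|z|=2R$. Cauchy's formula gives $\|f\|_R^2\le4\int_0^1|f(2Re(s))|^2\ud s$, and we take expectations.
\end{proof}

\begin{proposition}\label{prop:transfer}
The symmetric partial sums of $\Phi(t)=\sum_{l\in\Z}\eta_l\,c(l+t)$ almost surely converge uniformly on $[0,1]$. Suppose that, as $q\to\infty$ through some set of primes, $(\xi_l)_{|l|<L}$ converges in distribution to $(\eta_l)_{|l|<L}$ for every fixed $L$. Then $\Phi_q\Rightarrow\Phi$ along that set.
\end{proposition}

\begin{proof}
Put $\Phi^L=\sum_{|l|<L}\eta_l\,c(l+\cdot)$, and let $\|\cdot\|$ be the norm of $\sC$. By Lemma \ref{lem:tail} with $R=1$, the $\Phi^L$ converge in mean square to a random element $\Phi$ of $\sC$, and $\E\|\Phi-\Phi^L\|^2\ll1/L$. This bound is summable over $L=j^2$, so $\Phi^{j^2}\to\Phi$ almost surely. For $j^2\le L<(j+1)^2$ we have $\|\Phi^L-\Phi^{j^2}\|\ll1/j$ by \eqref{eq:kernel}. This proves the first claim.

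Let $\Psi$ be a bounded Lipschitz function on $\sC$, and fix $L$. By \eqref{eq:expansion}, Lemma \ref{lem:tail}, and the facts that $c_q\to c$ and $\E|\xi_l|^2\le1$,
\[
\E\,\Psi(\Phi_q)=\E\,\Psi\Big(\sum_{|l|<L}\xi_l\,c(l+\cdot)\Big)+O_\Psi(L^{-1/2})+o(1).
\]
By hypothesis, the expectation on the right tends to $\E\,\Psi(\Phi^L)=\E\,\Psi(\Phi)+O_\Psi(L^{-1/2})$. Letting $L\to\infty$ gives $\E\,\Psi(\Phi_q)\to\E\,\Psi(\Phi)$, as required.
\end{proof}

\section{Equidistribution of the coefficients}\label{sec:equi}

\subsection{Varying character}
Take $a_n=\chi(n)e(kn/q)$ with $\chi$ random. Then \eqref{eq:orth} holds by orthogonality of characters, and $\Phi_q=F_{k,q,\alpha,\beta}$. For non-principal $\chi$ we have $|\tau(\chi)|=\sqrt q$ and
\[
\xi_l=\frac{\tau(\chi)}{\sqrt q}\,\chibar(k-l).
\]
The principal character has probability $1/(q-1)$, so we may discard it when finding the limiting law of $(\xi_l)_{|l|<L}$. Write $\E^*$ for the average over the other characters. For these, $\xi_l$ lies on the unit circle unless $q\mid k-l$. By Weyl's criterion, random points of a torus converge in distribution when the expectation of each character of the torus converges to that of the proposed limit. The next lemma computes these expectations.

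\begin{lemma}\label{lem:weyl}
Let $\Lambda$ be a finite set of integers with $q\nmid k-l$ for all $l\in\Lambda$. Given integers $(m_l)_{l\in\Lambda}$, put $m=\sum m_l$ and $\rho(x)=\prod(x-l)^{m_l}$. Then
\[
\E^*\prod_{l\in\Lambda}\xi_l^{m_l}=\mathbf 1_{m=0}\,\mathbf 1_{\rho(k)\equiv1\,(\mathrm{mod}\,q)}+O\Big(\frac{|m|+1}{\sqrt q}\Big).
\]
\end{lemma}

\begin{proof}
The product equals $q^{-m/2}\tau(\chi)^m\chibar(v)$, where $v\in\mathbb F_q^\times$ is the class of $\rho(k)$. If $m=0$, use orthogonality. If $m\ge1$, expanding the Gauss sums shows that $\sum_\chi\tau(\chi)^m\chibar(v)$ is $q-1$ times the sum in \eqref{eq:deligne}. The principal character contributes $(-1)^m$ to this, so the average is $O(m/\sqrt q)$. The case $m<0$ follows by complex conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Put $\eta_l=\bX\bW(k-l)$. For $r\in\mathbb Q^\times$, unique factorization gives $\E\,\bW(r)=\mathbf 1_{r=1}$. Hence the $\eta_l$ are orthogonal, and for $k\notin\Lambda$,
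\[
\E\prod_{l\in\Lambda}\eta_l^{m_l}=\E\,\bX^m\cdot\E\,\bW(\rho(k))=\mathbf 1_{m=0}\,\mathbf 1_{\rho(k)=1}.
\]
This is the limit of the expression in Lemma \ref{lem:weyl}, because for large $q$ the fixed rational number $\rho(k)$ is congruent to $1$ only if it equals $1$. The remaining coordinate is $\xi_k=0=\eta_k$. Weyl's criterion and Proposition \ref{prop:transfer} finish the proof.
\end{proof}

Call a sequence of integers $(k_q)$ \emph{generic along} an infinite set $\cP$ of primes if, for each non-zero $f\in\Z[x]$, only finitely many $q\in\cP$ divide $f(k_q)$.

\begin{proposition}\label{prop:generic}
If $(k_q)$ is generic along $\cP$, then $F_{k_q,q,\alpha,\beta}\Rightarrow F_{\alpha,\beta}$ along $\cP$.
\end{proposition}

\begin{proof}
Fix $\Lambda$ and integers $m_l$, not all zero. Write $\rho=A/B$ with $A,B\in\Z[x]$ monic and coprime, so that $A\ne B$. Apply genericity to $A-B$ and to each $x-l$ with $l\in\Lambda$. For large $q\in\cP$ we find that $q\nmid k_q-l$ and $\rho(k_q)\not\equiv1\pmod q$. The expression in Lemma \ref{lem:weyl} therefore tends to $0=\E\prod\bX(l)^{m_l}$. Now use Weyl's criterion and Proposition \ref{prop:transfer} with $\eta_l=\bX(l)$.
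\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
For each non-zero $f\in\Z[x]$ we have $0<|f(k_q)|<q$ when $q$ is large. Thus $(k_q)$ is generic along the set of all primes.
\end{proof}

\subsection{Quadratic characters}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Take $a_n=\sqrt q\,\tau(\chi_q)^{-1}\chi_q(n)e(kn/q)$ with $k$ uniform modulo $q$. Then \eqref{eq:orth} holds, $\Phi_q=G_{q,\alpha,\beta}$, and $\xi_l=\chi_q(k-l)$. For fixed $L$ and fixed signs $y_l$, expanding the product below and using \eqref{eq:weil} gives
\[
\mathbb P(\xi_l=y_l\text{ for all }|l|<L)=\E\prod_{|l|<L}\frac{1+y_l\xi_l}2+O\Big(\frac Lq\Big)\longrightarrow2^{-(2L-1)}.
\]
So Proposition \ref{prop:transfer} applies with $\eta_l=\bY(l)$.
\end{proof}

\section{A prime removal lemma}\label{sec:primes}

\begin{lemma}\label{lem:primes}
Let $(k_q)$ be as in part (3) or part (4) of Theorem \ref{thm:main}, and fix a non-zero $f\in\Z[x]$. Then the number of primes $q\le X$ with $q\mid f(k_q)$ is $o(\pi(X))$.
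\end{lemma}

\begin{proof}
It is enough to consider $\sqrt X<q\le X$, with $X$ large. We choose integers $a$ and $1\le b\le\sqrt X$, depending only on $X$, such that the integers $r_q=bk_q-aq$ satisfy
\begin{equation}\label{eq:small}
\max_{\sqrt X<q\le X}|r_q|=o(\pi(X))\qquad\text{and}\qquad f(r_q/b)\ne0.
\end{equation}
In part (3), take $a=0$ and $b=1$. Then \eqref{eq:small} holds because $k_q=o(\pi(q))$ and $k_q\to\infty$.

In part (4), Dirichlet's theorem gives coprime $a,b$ with $|b\theta-a|\le X^{-1/2}$. Then
\[
|r_q|=\big|(b\theta-a)q-b\{\theta q\}\big|\le2\sqrt X.
\]
The fraction $r_q/b$ is in lowest terms, since $q>b$. Also $b\to\infty$ with $X$, since $\theta$ is irrational. So $r_q/b$ is not one of the finitely many roots of $f$, and \eqref{eq:small} holds again.

Let $d=\deg f$. As $r_q\equiv bk_q\pmod q$, a prime $q$ dividing $f(k_q)$ also divides $b^df(r_q/b)$. This is a non-zero integer of size $O_f(X^d)$, so it has $O_f(1)$ prime factors above $\sqrt X$. Each value of $r_q$ therefore accounts for $O_f(1)$ of the primes being counted, and by \eqref{eq:small} there are $o(\pi(X))$ such values.
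\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3) and (4)]
List the non-zero integer polynomials as $f_1,f_2,\dots$, and let $\cE_j$ be the set of primes $q$ dividing $(f_1\cdots f_j)(k_q)$. By Lemma \ref{lem:primes}, there is an increasing sequence $X_j\to\infty$ with $|\cE_j\cap[1,X]|\le\pi(X)/j$ for all $X\ge X_j$. Put
\[
\cE=\bigcup_{j\ge1}\big(\cE_j\cap(X_j,\infty)\big).
\]
If $X_j\le X\le X_{j+1}$, then $\cE\cap[1,X]\subset\cE_j$. Hence the set $\cP$ of primes outside $\cE$ has relative density one. It meets each $\cE_j$ in a finite set, so $(k_q)$ is generic along $\cP$, and Proposition \ref{prop:generic} applies.
\end{proof}

\begin{remark}
The set $\cP$ does not depend on $\alpha$ or $\beta$.
\end{remark}

\section{log-integrability}\label{sec:log}

A bounded holomorphic function that is not small at one point has a well-behaved logarithm nearby. The following form of this fact is classical, and we include the proof.

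\begin{lemma}\label{lem:jensen}
Let $f$ be holomorphic near the disc $|w|\le1$, with $|f|\le1$ on this disc and $f(0)\ne0$. Then
\[
\Big(\int_{-1/4}^{1/4}\log^2|f(w)|\ud w\Big)^{1/2}\ll\log\frac1{|f(0)|}.
\]
\end{lemma}

\begin{proof}
Put $A=-\log|f(0)|$, and let $w_1,\dots,w_m$ be the zeros of $f$ in $|w|<1/2$, with multiplicity. Jensen's formula gives $m\log2\le A$. Write
\[
f(w)=f_0(w)\prod_{j=1}^m\frac{2(w-w_j)}{1-4\overline{w_j}w}.
\]
The $j$th factor has modulus $1$ on $|w|=1/2$, and modulus between $|w-w_j|$ and $1$ inside this circle. So $-\log|f_0|$ is a non-negative harmonic function on $|w|<1/2$, and it is at most $A$ at the origin. By Harnack's inequality, for $|w|\le1/4$,
\[
0\le-\log|f(w)|\le3A+\sum_{j=1}^m\log\frac1{|w-w_j|}.
\]
Each term of the sum has bounded norm in $L^2[-1/4,1/4]$, and the lemma follows.
\end{proof}

It remains to find a point where $G_k$ is not small. For this we use the cosine kernel from the proof of Ingham's inequality \cite{In}.

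\begin{lemma}\label{lem:lower}
Suppose that $\beta\ge1$. There is $\delta=\delta(\beta)>0$ such that, for all large $q$ and every $k$, some $x_k\in[-1/2,3/2]$ satisfies $|G_k(x_k)|\ge2\delta$.
\end{lemma}

\begin{proof}
Since $G_0(z+1)=G_1(z)$, it suffices to find such a point in $[-1/2,1/2]$ when $q\nmid k$. If $\beta=1$, then $I_q$ is a complete residue system and $G_k(0)=\chi_q(k)=\pm1$.

Suppose that $\beta>1$. Put $N=|I_q|$ and $h=q/(2N)$, so that $h\to1/(2\beta)<1/2$. If $\nu q$ is the mean of the elements of $I_q$, then
\[
c_q(u)=e(\nu u)\sin(\pi Nu/q)\,g(u),\qquad\text{where}\quad g(u)=\frac1{q\sin(\pi u/q)}.
\]
As $\sin(\pi N(l\pm h)/q)=\pm\cos(\pi Nl/q)$, the expansion \eqref{eq:expansion} gives
\[
e(-\nu h)G_k(h)+e(\nu h)G_k(-h)=\sum_{|l|<q/2}\chi_q(k-l)\,e(\nu l)\cos\Big(\frac{\pi Nl}q\Big)\big(g(l+h)-g(l-h)\big).
\]
The function $g$ is odd, and it is positive and decreasing on $(0,q/2]$. The term $l=0$ has modulus $2g(h)$. For large $q$, the intervals $[l-h,l+h]$ with $1\le l<q/2$ are disjoint and lie in $[1-h,q/2]$. So the other terms contribute at most
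\[
2\sum_{1\le l<q/2}\big(g(l-h)-g(l+h)\big)\le2g(1-h).
\]
Therefore
\[
|G_k(h)|+|G_k(-h)|\ge2g(h)-2g(1-h)\longrightarrow\frac{8\beta(\beta-1)}{\pi(2\beta-1)}>0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:mahler}}\label{sec:mahler}

Let $k$ be uniform modulo $q$, and put
\[
H_k(z)=\frac1{\tau(\chi_q)}P_q\Big(e\Big(\frac{k+z}q\Big)\Big),\qquad M_k=\|H_k\|_8.
\]
The set $I_q$ contains $O(1)$ multiples of $q$, so $\|H_k-G_k\|_8\ll q^{-1/2}$. This has three consequences for large $q$:
\begin{itemize}
\item $H_k\Rightarrow G_{\alpha,\beta}$, by Theorem \ref{thm:quad};
\item $\E M_k^2\ll1$, by Lemma \ref{lem:tail} with $L=0$;
\item $M_k\ge|H_k(x_k)|\ge\delta$ for every $k$, by Lemma \ref{lem:lower}.
\end{itemize}
Apply Lemma \ref{lem:jensen} to $f(w)=H_k(x_k+6w)/M_k$. Since $[0,1]\subset[x_k-3/2,x_k+3/2]$, we obtain
\[
\Big(\int_0^1\log^2|H_k(t)|\ud t\Big)^{1/2}\ll|\log M_k|+\log\frac{M_k}\delta\ll1+M_k.
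\]

Now let $U$ be uniform on $[0,1]$ and independent of everything else. Put $Z_q=|H_k(U)|$ and $Z=|G_{\alpha,\beta}(U)|$. Then $Z_q\to Z$ in distribution, and the last display gives $\E\log^2Z_q\ll1$. In particular, for $0<\varepsilon<1$,
\[
\mathbb P(Z<\varepsilon)\le\liminf_{q\to\infty}\mathbb P(Z_q<\varepsilon)\ll\frac1{\log^2\varepsilon},
\]
so $Z>0$ almost surely. Thus $\log Z_q\to\log Z$ in distribution, and the variables $\log Z_q$ are uniformly integrable. It follows that $\log Z$ is integrable and that
\[
\log\frac{M_0(P_q)}{\sqrt q}=\E\log Z_q\longrightarrow\E\log Z=\E\int_0^1\log|G_{\alpha,\beta}(t)|\ud t.
\]
This proves Theorem \ref{thm:mahler}.\qed

\end{document}
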